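# Giant gravitons and the $N^2$ entropy of the BMN index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Witten index of the $U(N)$ BMN matrix model in its trivial vacuum is expected to have an entropy of order $N^2$ at charges of order $N^2$. I prove this for the index with three fugacities. More precisely, for $N\log N\ll n\le N^2$, the logarithm of its largest coefficient in degree at most $n$ is of order $n^{4/3}N^{-2/3}$. The proof isolates, inside the giant graviton expansion, a Coulomb gas with complex interaction which is a small analytic perturbation of the Gaussian Unitary Ensemble. It follows that the index deconfines at complex fugacities, and that at small charge its entropy exceeds that of the known saddle point.

## 1. Introduction

The purpose of this paper is to determine the order of growth of the BMN index, from just above the charges where the rank is first felt up to the charges of a black hole. I recall the problem in Section 1.1. The results and the plan of the proof are in Section 1.2.

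### 1.1. Context

Let $X_1,X_2,X_3,Y$ be $N\times N$ matrices of commuting variables, and $\Psi_1,\Psi_2,\Psi_3$ matrices of anticommuting variables. The $\mathrm{GL}_N$-invariant polynomials in their entries form a complex with differential
$$
\mathsf Q X_i=0,\qquad \mathsf Q\Psi_i=[X_{i+1},X_{i+2}],\qquad \mathsf QY=\sum_i[X_i,\Psi_i].
$$
Its cohomology is the space of one-loop $\frac1{16}$-BPS operators in the BMN sector of $\mathcal N=4$ Yang–Mills theory [CCKLL]. It is also the algebra of invariant functions on the derived scheme of commuting triples of matrices [BFR, §6.3.2].

Give $X_i$, $\Psi_i$ and $Y$ the weights $x_i$, $x_1x_2x_3/x_i$ and $x_1x_2x_3$. The weighted Euler characteristic is the *BMN index*
$$
I_N(x)=\int_{U(N)}\exp\Big(\sum_{k\ge1}\frac{f_k}{k}\,|\mathrm{tr}\,U^k|^2\Big)\,dU=\sum_{q\in\mathbb Z_{\geq0}^3}d_N(q)\,x^q,
\qquad 1-f_k=\prod_{i=1}^3(1-x_i^k).
\tag{1.1}
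$$
It equals the Witten index of the Berenstein–Maldacena–Nastase matrix quantum mechanics [BMN] in the trivial vacuum [Ch].

This sector is used as a model of black hole microstates, on the expectation that $\log|d_N(q)|$ is of order $N^2$ when $q$ is. The evidence has been of two kinds.

(i) Choi, Choi, Kim, Lee and Lee [CCKLL, §2.1] found a large $N$ saddle point of (1.1) near $x=(1,1,1)$. For small $q_i/N^2$, its Legendre transform is
$$
S_{\rm saddle}(q)=2\pi\sqrt{\frac{2q_1q_2q_3}{3N^2}}.
\tag{1.2}
$$

(ii) Chang [Ch, §2.4] expanded (1.1) at small rank, with $x_1=x_2=x_3$, and observed growth compatible with $e^{cN^2}$. See also [CDL].

Neither gives a lower bound at large $N$. The coefficients are differences of dimensions, and at real fugacities the saddle point in (i) is exponentially smaller than the confined one. Since the $f_k$ are bounded, the model also has no Cardy limit in which one configuration of eigenvalues visibly dominates [Lee]. Chang asks whether the $N^2$ scaling persists at finite $q/N^2$, and whether a deconfined phase ever dominates the grand canonical ensemble.

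### 1.2. The $N^2$ law

Write $|q|=q_1+q_2+q_3$. Individual coefficients may be small by accident, so I measure the entropy by
$$
S_N(n):=\log\max_{|q|\le n}|d_N(q)|.
$$
As a statement about orders of magnitude, the expectation of [CCKLL, Ch] then takes the following form.

**Conjecture** ($N^2$ law). *For every $\kappa>0$, the ratio $S_N(\kappa N^2)/N^2$ stays between two positive constants as $N\to\infty$.*

The main result also gives the dependence on the charge.

**Theorem** (= Theorem 4.3). *There are absolute constants $c,C>0$ such that, for all large $N$ and all $n$ with $CN\log N\le n\le N^2$,*
$$
c\,\frac{n^{4/3}}{N^{2/3}}\;\le\; S_N(n)\;\le\; C\,\frac{n^{4/3}}{N^{2/3}}.
$$

Three consequences are collected in Corollary 4.4. First, the Conjecture holds. Second, $|I_N|\ge e^{cN^2}$ on a positive proportion of a fixed compact subset of the unit polydisc, which answers Chang's question on the grand canonical ensemble. Third, $S_N(\kappa N^2)$ is of order $\kappa^{4/3}N^2$ for small $\kappa$, whereas (1.2) is $O(\kappa^{3/2}N^2)$. The known saddle point therefore misses the largest coefficients.

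I do not prove that $S_N(\kappa N^2)/N^2$ converges, nor that the coefficient of a prescribed $x^q$ is large. The lower bound uses unequal fugacities and makes no claim about the specialisation $x_1=x_2=x_3$.

#### 1.2.1. Strategy of the proof

The starting point is Murthy's expansion $I_N/I_\infty=\sum_mG_m$. Here $G_m$ is a $2m$-fold contour integral which contributes only in degrees at least $mN$. There are four steps.

- I take residues in $G_m$. The leading one is the partition function of a gas of $m$ particles on a circle, the *giant gravitons*.
- I send $x_2=x_3$ to $1$ almost tangentially to the unit circle, with $x_1$ near $-1$. The gas becomes strongly attractive. After rescaling it is a small complex perturbation of the GUE, and its partition function can be evaluated up to a bounded factor.
- I bound $G_m$ from above on a contour along which the leading terms of the integrand have constant modulus. This gives the upper bound in the Theorem.
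- I construct a Gaussian average in $x_1$ which singles out one gas from the whole expansion. This excludes cancellations between different terms and gives the lower bound.

#### 1.2.2. Motivation and relation to other work

The reason for passing to the giant graviton gas is that it has a Cardy limit, although (1.1) does not. Giant graviton expansions go back to Imamura and collaborators [Im] and to Gaiotto and Lee [GL]. The gas of Section 3.2 has the single-letter index prescribed in [GL]. The proposal to obtain black hole entropy from the large-rank behaviour of such terms is due to Choi, Kim, Lee and Lee [CKLL] and to Beccaria and Cabo-Bizet [BC], who studied the $\mathcal N=4$ index by saddle-point methods. Turning it into a lower bound requires control of cancellations, both within one complex integral and between integrals of different rank.

Real Coulomb gases with analytic two-body interaction are treated in [BGK], and complex one-body potentials in [GKL]. I need a complex two-body interaction with a translation mode, so I prove the required estimate directly. The change of variables used for this is a holomorphic version of the method of Shcherbina [Sh] and of Bekerman, Figalli and Guionnet [BFG].

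On the cohomological side, classes not of graviton type have recently been constructed at every rank [dMKL]. The restriction to one vacuum matters. Komatsu, Lee and Patel [KLP] argue that the sum of the indices of all vacua has entropy only of order $N$ at these charges.

#### 1.2.3. Organisation of the paper

Section 2 treats nearly Gaussian gases with complex interaction and is independent of the rest. Section 3 extracts such a gas from the index. Section 4 proves the two bounds and their consequences. Some elementary estimates on infinite products are deferred to Appendix A.

## 2. Complex mean-field models at large rank

### 2.1. Nearly Gaussian weights

**Definition 2.1.** Let $R\ge1$, $\eta>0$ and $L\ge100R$. An even $L$-periodic function $p$, holomorphic for $|\mathrm{Im}\,v|\le1$, is *$(R,\eta)$-Gaussian* if the following hold.

- **Gaussian core:** near the origin $p(v)=v^2e^{-v^2/2+2W(v)}$, where $W$ is holomorphic for $|v|\le10R$, with $W(0)=0$ and $|W|\le\eta$.
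- **Strong attraction:** $|p(v)|\le e^{-R^2}$ for $|\mathrm{Im}\,v|\le1$ and $9R\le|\mathrm{Re}\,v|\le L/2$.

To such a weight we attach the complex measure
$$
d\mu_s=\frac1{s!}\prod_{i<l}p(v_i-v_l)\prod_{i=1}^s\frac{dv_i}{2\pi}\qquad\text{on }(\mathbb R/L\mathbb Z)^s.
$$

**Proposition 2.2.** *There are absolute constants $R,\eta,C_0$ with the following property. For every $(R,\eta)$-Gaussian weight there is $\mathfrak f\in\mathbb C$ with $|\mathfrak f|\le1$, depending holomorphically on $W$, such that for $s\ge C_0\log L$*
$$
\Big|\int d\mu_s\Big|\ge C_0^{-1}Y_s,\qquad \Big|\int\Theta\,d\mu_s\Big|\le C_0Y_s\sup|\Theta|,\qquad Y_s:=L\,s^{11/12}e^{s^2(\mathrm{Re}\,\mathfrak f-3/4)}.
$$
*Here $\Theta$ is any periodic holomorphic function on $\{|\mathrm{Im}\,v_i|\le1\}$, and the supremum is over that set.*

In the rest of this section, $R$ is chosen large and then $\eta$ small. Implied constants are absolute.

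### 2.2. Transport to the GUE

Let $\mathrm{sc}$ be the semicircle law on $[-2,2]$. For $k\ge1$, let $\varphi_k(\lambda)=(\lambda/2R)^k$ on $[-R,R]$, extended continuously by constants. For $\lambda\in\mathbb R^s$ put
$$
X_k=\sum_{i=1}^s\Big(\varphi_k(\lambda_i)-\int\varphi_k\,d\mathrm{sc}\Big),\qquad
\Gamma_s(\lambda)=\prod_{i<l}(\lambda_i-\lambda_l)^2e^{-(\lambda_i-\lambda_l)^2/2}.
$$

**Lemma 2.3.** *There are an odd holomorphic function $h$ on $|\lambda|<4R$ with $|h|\le\eta$, and numbers $\mathfrak f$, $w_{kl}$ with $|\mathfrak f|+\sum_{k,l\ge1}|w_{kl}|=O(R\eta)$, such that $\psi=\mathrm{id}+h$ satisfies*
$$
\prod_{i<l}p\big(\psi(\lambda_i)-\psi(\lambda_l)\big)\prod_i\psi'(\lambda_i)=\Gamma_s(\lambda)\exp\Big(s^2\mathfrak f+\sum_{k,l}w_{kl}X_kX_l\Big)
\tag{2.1}
$$
*for all $s$ and all $\lambda\in[-R,R]^s$. They depend holomorphically on $W$.*

*Proof.* For odd $h$ with $|h|\le\eta$, define the even function
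$$
\Xi_h(x)=\int\Big[W(\psi(x)-\psi(y))-\frac{(h(x)-h(y))^2}4+\log\Big(1+\frac{h(x)-h(y)}{x-y}\Big)\Big]d\mathrm{sc}(y).
$$
By the maximum principle the divided difference is at most $2\|h\|_\infty/(4R-2)$. Hence $|\Xi_h|\le3\eta$, and $h\mapsto\Xi_h$ has Lipschitz constant $O(1)$ in the supremum norm. Division by $x$ gains a factor $4R$. So $h\mapsto2(\Xi_h(x)-\Xi_h(0))/x$ is a contraction of the ball $\|h\|_\infty\le\eta$. Let $h$ be its fixed point, which is holomorphic in $W$.

For $|x|,|y|\le3R$, set
$$
\widetilde W(x,y)=W(\psi(x)-\psi(y))-\frac{(\psi(x)-\psi(y))^2-(x-y)^2}4+\log\frac{\psi(x)-\psi(y)}{x-y}.
$$
This function is symmetric and $O(R\eta)$. The left side of (2.1) equals $\Gamma_s\exp\sum_{i,l}\widetilde W(\lambda_i,\lambda_l)$. Since $h$ is odd,
$$
\int\widetilde W(x,y)\,d\mathrm{sc}(y)=\Xi_h(x)-\tfrac12xh(x)-\tfrac12\int yh(y)\,d\mathrm{sc}(y).
$$
By the fixed point equation this is a constant, which we call $\mathfrak f$.

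Let $w_{kl}$ be the coefficient of $(x/2R)^k(y/2R)^l$ in $\widetilde W$. Cauchy's estimate gives $w_{kl}=O(R\eta\,(2/3)^{k+l})$. Subtracting from the Taylor series its $\mathrm{sc}$-average in each variable yields
$$
\widetilde W(x,y)-\mathfrak f=\sum_{k,l\ge1}w_{kl}\Big(\varphi_k(x)-\int\varphi_k\,d\mathrm{sc}\Big)\Big(\varphi_l(y)-\int\varphi_l\,d\mathrm{sc}\Big)
$$
on $[-R,R]^2$. This is (2.1). ∎

For $\tau\in\mathbb R$, consider the measure $\frac{s}{s!(2\pi)^s}\Gamma_s(\lambda)\,\delta(\sum\lambda_i-\tau)\,d\lambda$. Mehta's integral and the asymptotics of the Barnes function give its mass:
$$
\mathcal G_s=s\,(2\pi)^{-(s+1)/2}s^{-s^2/2}\prod_{k=1}^{s-1}k!\;\asymp\; s^{11/12}e^{-3s^2/4}.
\tag{2.2}
$$
Write $\mathbb E_\tau$ for the normalised expectation.

**Lemma 2.4.** $\mathbb E_\tau\exp\sum|w_{kl}X_kX_l|\le\exp\big(O(R\eta)(1+\tau^2)\big)$.

*Proof.* Let $M$ be a Hermitian matrix with density proportional to $e^{-s\,\mathrm{tr}M^2/2}$. Then $\mathrm{tr}M$ is standard normal, and $\mathbb E_\tau$ describes the spectrum of $M+(\tau-\mathrm{tr}M)/s$. Each $\varphi_k$ is $1$-Lipschitz, so
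$$
|X_k|\le|X_k(M)|+|\mathrm{tr}M|+|\tau|.
$$
By Gaussian concentration, $X_k(M)-\mathbb EX_k(M)$ is sub-Gaussian with an absolute constant.

The mean spectral distribution function of $M$ is uniformly within $O(1/s)$ of that of $\mathrm{sc}$ [GT]. As $\varphi_k$ has total variation at most $1$, this gives $\mathbb EX_k(M)=O(1)$. Hence $\mathbb E_\tau e^{cX_k^2}\le2e^{\tau^2}$ for an absolute $c>0$. The claim follows from $2|X_kX_l|\le X_k^2+X_l^2$ and Hölder's inequality. ∎

### 2.3. Proof of Proposition 2.2

We apply $\psi$ around the centre of each configuration. The centre must first be defined smoothly.

*The centre.* Fix a smooth periodic $g$ with $g(v)=v$ on $[-R,R]$, $|g|\le2R$ and $|g'|\le1$. Call $v\in(\mathbb R/L\mathbb Z)^s$ *clustered* if more than $0.99s$ of the $v_i$ are at distance less than $R/8$ from some point $o$.

For $|t-o|\le7R/8$, the function $t\mapsto\sum g(v_i-t)$ then has derivative at most $-0.98s$. It changes sign between $o-R/6$ and $o+R/6$. Its zero $\bar v$ does not depend on $o$, because any two choices of $o$ are within $R/4$. The function $\bar v$ is smooth, commutes with translations, and has partial derivatives $O(1/s)$. More than $0.99s$ particles lie within $R/3$ of $\bar v$.

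*The contour.* Choose smooth $[0,1]$-valued functions $\chi_0,\chi_1$ as follows. The even periodic function $\chi_1$ vanishes within $R/20$ of the origin and equals $1$ beyond $R/10$. The function $\chi_0$ equals $1$ on $[0,0.002]$ and vanishes beyond $0.005$. Put
$$
\chi(v)=\chi_0\Big(s^{-2}\sum_{i,l}\chi_1(v_i-v_l)\Big).
$$
This is supported on clustered configurations and has partial derivatives $O(1/s)$.

Extend $h|_{[-R,R]}$ to a smooth periodic $\hat h$ with $\hat h,\hat h'=O(\eta)$, and deform the torus by
$$
v_i\longmapsto v_i+\chi(v)\,\hat h(v_i-\bar v).
\tag{2.3}
$$
By Stokes' theorem this does not change $\int\Theta\,d\mu_s$.

The Jacobian matrix of (2.3) is $\mathrm{diag}(1+\chi\hat h'(v_i-\bar v))$ plus a matrix of rank at most two with entries $O(\eta/s)$. Its determinant is therefore $(1+O(\eta))\prod_i(1+\chi\hat h'(v_i-\bar v))$.

By Definition 2.1, every pair factor has modulus at most $1$ on the new contour. If $R/20\le d\le R$, a pair at undeformed distance at least $d$ has a factor of modulus at most $e^{-d^2/3}$.

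We compare three regions with $\mathcal Z:=L\,\mathcal G_s\,e^{s^2\mathfrak f}$.

*The region $\chi\ne1$.* At least $10^{-3}s^2$ pairs are at distance at least $R/20$. For $R$ and $C_0$ large, the absolute contribution is at most $e^{-3s^2}$, while $|\mathcal Z|\ge e^{-2s^2}$.

*The region $\chi=1$, with outliers.* Use $\bar v$ and $\lambda_i=v_i-\bar v$ as coordinates, so that
$$
dv=\Big(\sum g'(\lambda_i)\Big)\,\delta\Big(\sum g(\lambda_i)\Big)\,d\lambda\,d\bar v.
$$
Suppose that exactly $j\ge1$ of the $\lambda_i$ lie outside $[-R,R]$. Then $j\le s/100$. Each outlier is at distance at least $2R/3$ from $0.99s$ inner particles. The pairs containing an outlier thus contribute at most $e^{-jsR^2/8}$.

The $s-j$ inner particles have a prescribed sum $\tau$ with $|\tau|\le2Rj$. We apply (2.1) and Lemma 2.4 to them. By (2.2), $\mathcal G_{s-j}/\mathcal G_s=O(e^{3js/2})$. The absolute contribution is therefore at most
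$$
O(1)\,|\mathcal Z|\,\big(L\,e^{5s-sR^2/8}\big)^j.
$$
The sum over $j\ge1$ is $O(e^{-s})|\mathcal Z|$.

*The region $\chi=1$, without outliers.* Here $\sum\lambda_i=0$ and $\sum g'(\lambda_i)=s$. By (2.1) the contribution is
$$
\mathcal Z\;\mathbb E_0\Big[\mathbf 1_{\mathcal A}\,(1+O(\eta))\exp\sum w_{kl}X_kX_l\Big],
$$
where the event $\mathcal A$ contains $\{\max|\lambda_i|\le R/40\}$. The probability of $\mathcal A$ tends to $1$ with $s$. By Lemma 2.4, the bracket is within $1/4$ of the constant $1$ in $L^1$.

Altogether $|\int d\mu_s|\ge|\mathcal Z|/2$, and the total variation of the integrand on the contour (2.3) is at most $2|\mathcal Z|$. With (2.2), this proves the Proposition. ∎

From now on $R,\eta,C_0$ are fixed.

## 3. The giant graviton gas

### 3.1. The expansion

Let $I_\infty=\prod_k(1-f_k)^{-1}$. For $z\in(\mathbb C^\times)^{2m}$, put $e_i=1$ for $i\le m$ and $e_i=-1$ for $i>m$. We also write $w_i=z_{m+i}$ and $P_k=\sum_ie_iz_i^k$. Define
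$$
\Omega_m(z)=\prod_iz_i^{-Ne_i}\prod_\mu{\prod_{i,l}}'\,(1-\mu z_i/z_l)^{e_ie_l},\qquad
G_m=\frac1{m!^2}\oint\Omega_m\prod_{i=1}^{2m}\frac{dz_i}{2\pi\mathrm iz_i}.
\tag{3.1}
$$
Here $\mu$ runs over all monomials in $x_1,x_2,x_3$, and the prime omits the factors with $\mu=1$ and $i=l$. The contour is $|z_i|=1$, $|w_i|=\varrho$ for $i\le m$, where $\max|x_k|<\varrho<1$. We set $G_0=1$.

**Proposition 3.1** ([Mu]; see also [LR]). *Each $G_m$ is holomorphic in the unit polydisc and vanishes to order at least $mN$ at the origin. As power series,*
$$
I_N/I_\infty=\sum_{m\ge0}G_m.
$$

I recall the derivation to fix conventions. The Borodin–Okounkov formula [BO], expanded as a Fredholm series and combined with Cauchy's determinant, reads
$$
\int_{U(N)}e^{\sum_k(t_k\mathrm{tr}U^k+t_{-k}\mathrm{tr}U^{-k})/k}dU
=e^{\sum_kt_kt_{-k}/k}\sum_m\frac1{m!^2}\oint\Omega_m\big|_{x=0}\,e^{\sum_k(t_{-k}P_{-k}-t_kP_k)/k}\prod_i\frac{dz_i}{2\pi\mathrm iz_i}.
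$$
Take the formal Gaussian average with $\langle t_kt_{-k}\rangle=kf_k$. The left side becomes $I_N$. The exponentials on the right become
$$
I_\infty\exp\Big(-\sum_k\frac{f_k}{1-f_k}\frac{P_kP_{-k}}k\Big).
$$
Since $f_k/(1-f_k)=\sum_{\mu\ne1}\mu^k$, this gives (3.1). The order of vanishing is seen by taking $\varrho=2\max|x_k|$.

### 3.2. Residues

Specialise to $x=(a,b,b)$ with $|b|<|a|^2$. Put
$$
E(y)=\prod_{k\ge0}(1-b^ky)^{k+1},\qquad e^{U(y)}=\frac{E(y)}{(1-y)\,E(y/a)}.
$$
We use only $e^U$, $\mathrm{Re}\,U$, and a branch of $U$ near $y=1$. The *giant graviton gas* is the complex measure
$$
d\nu_s=\frac1{s!}\prod_{i\ne l}(1-y_i/y_l)\prod_{i,l}e^{U(y_i/y_l)}\prod_{i=1}^s\frac{dy_i}{2\pi\mathrm iy_i},\qquad|y_i|=1.
$$

**Lemma 3.2.** *We have $G_m=\sum_{s+j=m}T_{s,j}$, where*
$$
T_{s,j}=\frac{a^{sN}}{j!^2}\oint\Omega_j(z)\Big[\int\prod_{i=1}^s\Phi(y_i)\,d\nu_s\Big]\prod_{l=1}^{2j}\frac{dz_l}{2\pi\mathrm iz_l},\qquad
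\Phi(y)=\prod_{l=1}^{2j}\Big(\frac{E(y/z_l)}{E(z_l/ay)}\Big)^{e_l}.
\tag{3.2}
$$
*The contour is $|z_l|=1$, $|w_l|=|a|^{3/2}$ for $l\le j$. Each $T_{s,j}$ is holomorphic in $a$.*

*Proof.* Fix distinct $z_1,\dots,z_m$, and shrink the $w$-circles one at a time to radius $|a|^{3/2}$. The only poles crossed are the simple poles $w_i=az_l$. Taking a residue creates no new pole in the other $w$'s. Two of the $w$'s cannot use the same $z_l$, because of the factor $1-w_i/w_{i'}$.

There are $m!^2/(s!\,j!^2)$ ways to take $s$ residues, and by symmetry they contribute equally. For a pair $(z,w)=(y,ay)$, the product over powers of $a$ in (3.1) telescopes:
$$
\prod_\mu\frac{1-\mu t}{1-\mu at}=E(t).
$$
The pair therefore interacts with the unpaired variables through $\Phi(y)$. Each ordered couple of pairs contributes $E(y/y')/E(y/ay')$, and the self-interaction of a pair is $e^{U(1)}$. This gives (3.2).

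Any radius between $|a|^2$ and $|a|$ may be used for the $w_l$, so $T_{s,j}$ is holomorphic in $a$. ∎

### 3.3. The weakly coupled regime

Given $\vartheta\in\mathbb R$ and small $\delta,\gamma,\varepsilon>0$, set
$$
a=e^{\mathrm i\vartheta-\xi},\qquad b=e^{-\omega},\qquad\omega=\mathrm i\varepsilon e^{-\mathrm i\delta},\qquad r=\tfrac18\mathrm{Re}\,\omega=\tfrac18\varepsilon\sin\delta.
$$
The variable $\xi$ ranges over one of the rectangles
$$
\mathcal R=\{\gamma r\le\mathrm{Re}\,\xi\le r,\ |\mathrm{Im}\,\xi|\le2r\}\subset\mathcal R'=\{\gamma r/2\le\mathrm{Re}\,\xi\le2r,\ |\mathrm{Im}\,\xi|\le3r\}.
$$
The energy and length scales of the gas are
$$
F_0=\frac A{\varepsilon^2},\quad A=\tfrac74\zeta(3),\qquad\ell=\frac{\varepsilon}{\sqrt{2\log(1/\varepsilon)}}.
$$
Put $D(u)=U(e^{\mathrm iu})+U(e^{-\mathrm iu})-2U(1)$, and
$$
p(v)=\frac{4\sin^2(\ell v/2)}{\ell^2}\,e^{D(\ell v)},\qquad L=\frac{2\pi}\ell.
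$$
Under $y_i=e^{\mathrm i\ell v_i}$ we have
$$
d\nu_s=\big(\ell\,e^{U(1)}\big)^{s^2}d\mu_s.
\tag{3.3}
$$

**Lemma 3.3.** *One can choose $\vartheta$ and $\delta$ so that, for every fixed $\gamma\in(0,1)$, the following hold as $\varepsilon\to0$, uniformly for $\xi\in\mathcal R'$.*

*(i) $U(1)=\varepsilon^{-2}(U_0+o(1))$ for a constant $U_0$ with $\mathrm{Re}\,U_0\ge0.995A$. Moreover $\mathrm{Re}\,U(y)\le1.005F_0$ for $|y|=1$.*

*(ii) On the contour of (3.2), for all $j$ and for $|\log|y||\le\ell$, the function $\Phi$ is holomorphic and*
$$
|\Phi(y)|\le e^{2.02\,jF_0},\qquad|\Omega_j|\le|a|^{3jN/2}e^{1.01\,j^2F_0}.
$$

*(iii) The weight $p$ is $(R,\eta)$-Gaussian.*

The proof is in Appendix A. We fix such $\vartheta$ and $\delta$, and define the holomorphic function
$$
F(\xi)=U(1)+\log\ell+\mathfrak f-\tfrac34.
$$

**Corollary 3.4.** *As $\varepsilon\to0$ we have, on $\mathcal R$,*
$$
0.99F_0\le\mathrm{Re}\,F\le1.01F_0,\qquad F'=o(\varepsilon^{-3}).
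\tag{3.4}
$$
*For all $s$ and $j$,*
$$
|T_{s,j}|\le|a|^{(s+3j/2)N}e^{1.01(s+j)^2F_0}.
\tag{3.5}
$$
*For $s\ge C_0\log L$,*
$$
|T_{s,j}|\le C_0Ls^{11/12}\,|a|^{(s+3j/2)N}e^{s^2\mathrm{Re}F+(2.02sj+1.01j^2)F_0},
\tag{3.6}
$$
$$
|T_{s,0}|\ge C_0^{-1}Ls^{11/12}\,|a|^{sN}e^{s^2\mathrm{Re}F}.
\tag{3.7}
$$

*Proof.* By (i), $F=\varepsilon^{-2}(U_0+o(1))$ on $\mathcal R'$, and Cauchy's estimate gives (3.4). Taking absolute values in (3.2) and using (i) and (ii) gives (3.5). For (3.6) and (3.7), use (3.3), (ii) and (iii), and apply Proposition 2.2 with $\Theta=\prod_i\Phi(e^{\mathrm i\ell v_i})$. ∎

## 4. The $N^2$ law

### 4.1. A bound for the giant graviton terms

In this subsection $x$ is again arbitrary, and implied constants are absolute.

**Proposition 4.1.** *There is $c_0\in(0,1)$ such that, if $0<\sigma\le1$ and $m\le c_0N\sigma^3$, then $|G_m|\le1$ on the polydisc $|x_k|\le e^{-\sigma}$.*

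*Proof.* We may assume $m\geq1$ and, by the maximum principle, $|x_k|=e^{-\sigma}$ for all $k$. Put $\beta_k=\min(k\sigma,1)/100$, and define the regularised interaction
$$
K(t)=\sum_{\mu\ne1}\log\max\big(|1-\mu e^t|,\ \beta_{\deg\mu}\big),\qquad|\mathrm{Re}\,t|\le3.
$$
A term of degree $k$ has size and Lipschitz constant $O(e^{-k\sigma}/\beta_k)$, and there are $O(k^2)$ such terms. So $K$ has size and Lipschitz constant $O(\sigma^{-3})$.

We claim that, for $|\mathrm{Re}\,t|\le2$,
$$
K(t+\mathrm i\arg x_1)=K(t)+O(\sigma^{-2}),
\tag{4.1}
$$
and similarly for $x_2$ and $x_3$. Replacing $\mathrm i\arg x_1$ by $\log x_1$ costs $O(\sigma^{-2})$. Replacing each $\beta_k$ by $\beta_{k+1}$ then costs $\sum_{k\le1/\sigma}O(k^2)/k=O(\sigma^{-2})$. The result is the sum defining $K(t)$ with $O(k)$ terms missing in each degree $k$. These contribute $O(\sigma^{-2})$, which proves (4.1).

For $\theta\in(\mathbb R/2\pi\mathbb Z)^{2m}$ and $\tau\in[0,1]$, consider the equations
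$$
\rho_i=\tau V(t_i),\qquad t_i=\rho_i+\mathrm i\theta_i,\qquad V(t)=\frac1N\sum_le_lK(t-t_l).
\tag{4.2}
$$
The right side has size $O(c_0)$ and is $O(c_0)$-Lipschitz in $(\rho,\theta,\tau)$ for the supremum norm. Hence there is a unique solution $\rho\in[-\frac12,\frac12]^{2m}$, and it is $O(c_0)$-Lipschitz in $(\theta,\tau)$.

Consider the Lipschitz family of cycles
$$
z_i=\exp(t_i+e_i\sigma/8).
$$
At $\tau=0$ this is a rescaling of the contour in (3.1), and $\Omega_m$ is homogeneous of degree zero. We check that no pole is met as $\tau$ increases.

Let $\mu$ have degree $k$, and let $\alpha\in[-\pi,\pi]$ be congruent to $\theta_i-\theta_l+\arg\mu$. The function $V$ is $O(c_0)$-Lipschitz. By (4.1), it changes by $O(c_0k\sigma)$ under translation by $\mathrm i\arg\mu$. Therefore (4.2) gives $|\rho_i-\rho_l|=O(c_0)(k\sigma+|\alpha|)$. Now
$$
\mu z_i/z_l=\exp\big(\mathrm i\alpha-k\sigma+\rho_i-\rho_l+(e_i-e_l)\sigma/8\big).
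$$
Suppose $k\ge1$. If $|\alpha|\le k\sigma$, this number has modulus at most $e^{-k\sigma/2}$. Otherwise its argument exceeds $k\sigma$ in absolute value. In both cases $|1-\mu z_i/z_l|\ge\beta_k$. For $k=0$ and $e_i\ne e_l$, the same reasoning gives $|1-z_i/z_l|\ge\sigma/10$.

We may thus compute $G_m$ at $\tau=1$, where the regularisation is inactive on the factors of $\Omega_m$. The factors with $\mu=1$ add at most $O(m^2\log(2/\sigma))$ to $\log|\Omega_m|$. Removing the shifts $e_i\sigma/8$ from the arguments of $K$ costs $O(m^2\sigma^{-2})$. So
$$
\log|\Omega_m|\le-\frac{mN\sigma}4-N\sum_ie_i\rho_i+\sum_{i,l}e_ie_lK(t_i-t_l)+O(m^2\sigma^{-2}).
$$
The two sums cancel by (4.2). The Jacobian of the cycle is at most $4^m$. Hence $\log|G_m|\le-mN\sigma/4+O(m^2\sigma^{-2})$, which is negative for small $c_0$. ∎

### 4.2. Isolating one gas

We return to the regime of Section 3.3. Given integers $m$ and $N$, determine $\varepsilon$ by
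$$
mF_0=2\gamma Nr,\qquad\text{that is,}\qquad\varepsilon^3=\frac{4A}{\gamma\sin\delta}\,\frac mN.
\tag{4.3}
$$
Put
$$
M=20m,\qquad\mathcal S=m^2F_0\asymp m^{4/3}N^{2/3},\qquad B=mNr=\frac{\mathcal S}{2\gamma}.
$$
We fix $\gamma\le10^{-3}$ so small that
$$
M\le c_0N(r/2)^3.
\tag{4.4}
$$
This is possible because $M/(Nr^3)=2560\gamma/(A\sin^2\delta)$.

**Proposition 4.2.** *There are $c_1,C_1>0$ such that the following holds for large $N$ and $C_1\log N\le m\le c_1N$. If $Q$ is the Taylor polynomial of $I_N/I_\infty$ of total degree $MN$, then*
$$
\sup_{|x_k|\le1}|Q|\ge e^{\mathcal S/10}.
$$

*Proof.* By (4.3), taking $c_1$ small makes $\varepsilon$ as small as we wish. Below, $o(1)$ refers to $\varepsilon\to0$. Since $L\le N$ for large $N$, taking $C_1=100C_0$ ensures that $m/100\ge C_0\log L$. By (3.7), $T_{m,0}$ has no zeros on $\mathcal R$, and
$$
|T_{m,0}|\ge\exp\big(-mN\,\mathrm{Re}\,\xi+m^2\mathrm{Re}\,F\big).
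\tag{4.5}
$$

*The functional.* By (3.4) and the intermediate value theorem, there is a real $\xi_0$ with
$$
N\xi_0=2m\,\mathrm{Re}\,F(\xi_0),\qquad3.96\gamma r\le\xi_0\le4.04\gamma r.
\tag{4.6}
$$
Put $\Lambda=B/r^2$. For $g$ holomorphic on $\mathcal R$, define
$$
\langle g\rangle=\frac1{\mathrm i}\sqrt{\frac\Lambda\pi}\int_{\xi_0-2\mathrm ir}^{\xi_0+2\mathrm ir}\frac{g(\xi)}{T_{m,0}(\xi)}\,e^{\Lambda(\xi-\xi_0)^2}d\xi.
$$
Then $\langle T_{m,0}\rangle=1+o(1)$.

On the horizontal sides of $\mathcal R$, the Gaussian factor is at most $e^{-3B}$ and $|T_{m,0}|^{-1}\le e^B$. Consequently, *if $|g|\le e^B$ on $\mathcal R$, the contour may be moved to any vertical segment across $\mathcal R$, with an error $O(e^{-B/2})$.* By (3.5) this applies to each $T_{s,j}$ with $s+j\le M$, because $|T_{s,j}|\le e^{404\mathcal S}$ and $B\ge500\mathcal S$.

*The other terms.* For $s+j\le M$ put $d=s+3j/2-m$, so that $-m\le d\le29m$. We claim that, on $\mathcal R$,
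$$
\Big|\frac{T_{s,j}}{T_{m,0}}\Big|\le O(1)\exp\Big(-dN\,\mathrm{Re}\,\xi+2md\,\mathrm{Re}\,F(\xi)+1.02\,d^2F_0-0.9\,j^2F_0\Big).
\tag{4.7}
$$
If $s\ge m/100$, this follows from (3.6), (3.7) and the inequality
$$
s^2\mathrm{Re}\,F+(2.02sj+1.01j^2)F_0\le(s+3j/2)^2\,\mathrm{Re}\,F-j^2F_0.
$$
If $s<m/100$, we use (3.5) and (4.5) instead. This adds at most $0.02s^2F_0\le10^{-5}\mathcal S$ to the exponent. But in this case $j\ge m/4$ or $d\le-m/2$. The loss is therefore at most $10^{-3}(d^2+j^2)F_0$, and (4.7) still holds.

For the term $T_{s,j}$, move the contour to
$$
\xi=\xi_0+t+\mathrm iy,\qquad t=1.4\,dF_0/N=2.8\gamma r\,d/m.
$$
This segment lies in $\mathcal R$. By (3.4) and (4.3), $mF'=o(N)$. In view of (4.6), the first two terms of the exponent in (4.7) add up to at most
$$
-1.4\,d^2F_0+o(1)\,N|d|\,(|t|+|y|).
$$
Moreover, (4.3) gives
$$
N|dt|=1.4\,d^2F_0,\qquad N|dy|\le\frac{\Lambda y^2}2+\frac{d^2F_0}{4\gamma},\qquad\Lambda t^2\le4\gamma\,d^2F_0.
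$$
The integrand is thus $O(1)\exp\big(-(d^2+j^2)F_0/4-\Lambda y^2/2\big)$, and
$$
|\langle T_{s,j}\rangle|\le O(1)\,e^{-(d^2+j^2)F_0/4}+O(e^{-B/2}).
$$
The pair $(d,j)\in\frac12\mathbb Z\times\mathbb Z$ determines $(s,j)$, and it is zero only for $(s,j)=(m,0)$. Since $F_0\to\infty$, the partial sum $H=\sum_{k\le M}G_k$, evaluated at $(a,b,b)$, satisfies
$$
\langle H\rangle=1+o(1).
\tag{4.8}
$$

*Comparison with $Q$.* Suppose that $|Q|<e^{\mathcal S/10}$ on the unit polydisc. Then both $Q$ and $H-Q$ are at most $e^B$ on $\mathcal R$, so their contours may be moved.

Evaluate $\langle Q\rangle$ on $\mathrm{Re}\,\xi=\gamma r$. There (4.5) gives $|T_{m,0}|\ge e^{0.49\mathcal S}$, and $\Lambda(\xi_0-\gamma r)^2\le8\gamma\mathcal S$. Hence $\langle Q\rangle=o(1)$.

Evaluate $\langle H-Q\rangle$ on $\mathrm{Re}\,\xi=r$, where $|x_k|\le e^{-r}$ for all $k$. By Proposition 3.1, $Q$ is also the Taylor polynomial of $H$. By (4.4) and Proposition 4.1, $|H|\le M+1$ on the polydisc of radius $e^{-r/2}$. Cauchy's estimate for $\zeta\mapsto H(\zeta x)$ gives
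$$
|H-Q|\le\frac{2(M+1)}r\,e^{-MNr/2}\le e^{-9B}.
$$
The Gaussian factor and $T_{m,0}^{-1}$ each cost at most $e^B$. Hence $\langle H-Q\rangle=o(1)$.

Together these contradict (4.8). ∎

### 4.3. Proof of the $N^2$ law

**Theorem 4.3.** *There are absolute constants $c,C>0$ such that, for all large $N$ and $CN\log N\le n\le N^2$,*
$$
c\,n^{4/3}N^{-2/3}\le S_N(n)\le C\,n^{4/3}N^{-2/3}.
$$

*Proof.* For the upper bound, suppose first that $n\le c_0N^2$, and take $\sigma=(n/c_0N^2)^{1/3}$. Up to degree $n$, the series $I_N$ agrees with $I_\infty\sum_{m\le n/N}G_m$. On the polydisc of radius $e^{-\sigma}$ we have $\log|I_\infty|\leq O(1/\sigma)$. Proposition 4.1 and Cauchy's estimate give
$$
S_N(n)\le\sigma n+O(1/\sigma)+\log(N+1)=O(n^{4/3}N^{-2/3}).
$$
For the remaining $n$, use $|\mathrm{tr}\,U^k|\le N$ in (1.1) on the polydisc of radius $1/2$. This gives, for every $n$,
$$
S_N(n)\le O(N^2)+n\log2.
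\tag{4.9}
$$

For the lower bound we may assume $n\le c_1N^2$, because $S_N$ is non-decreasing. Apply Proposition 4.2 with $m=\lfloor n/20N\rfloor$. Some coefficient of $I_N/I_\infty$ of degree at most $n$ has modulus at least $e^{\mathcal S/10}(n+1)^{-3}$. By Euler's pentagonal number theorem, the coefficients of $1/I_\infty$ lie in $\{0,\pm1\}$. Therefore
$$
S_N(n)\ge\mathcal S/10-6\log(n+1).
$$
Since $\mathcal S\asymp n^{4/3}N^{-2/3}$, this is the lower bound. ∎

**Corollary 4.4.**

*(i) For every $\kappa>0$, $S_N(\kappa N^2)\asymp N^2$ as $N\to\infty$.*

*(ii) There are $\varrho<1$ and $c'>0$ such that, for all large $N$, the set of $x$ with $\max|x_k|\le\varrho$ and $|I_N(x)|\ge e^{c'N^2}$ has Lebesgue measure at least $c'$.*

*(iii) There is $c''>0$ such that, for every $\kappa\in(0,1]$ and all large $N$,*
$$
S_N(\kappa N^2)\ge c''\kappa^{-1/6}\max_{|q|\le\kappa N^2}S_{\rm saddle}(q).
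$$

*Proof.* Part (i) follows from Theorem 4.3, monotonicity and (4.9). Part (iii) follows from Theorem 4.3 and (1.2).

For (ii), put $\varrho_0=e^{-c/2}$ and $\varrho=(1+\varrho_0)/2$. Theorem 4.3 with $n=N^2$ and Cauchy's estimate give a point $x^*$ with $|x_k^*|=\varrho_0$ and $\log|I_N(x^*)|\ge cN^2/2$. By (1.1), the plurisubharmonic function $N^{-2}\log|I_N|$ is bounded above on the polydisc of radius $\varrho$, uniformly in $N$. Its mean over the polydisc with centre $x^*$ and radius $\varrho-\varrho_0$ is at least $c/2$. It therefore exceeds $c/4$ on a fixed positive proportion of that polydisc. ∎

## Appendix A. Proof of Lemma 3.3

Choose $\vartheta$ close to $\pi$, with $\vartheta/2\pi$ a quadratic irrational. Then $\mathrm{dist}(k\vartheta,2\pi\mathbb Z)\gg1/k$. We next choose $\delta$ small in terms of $\vartheta,R,\eta$. Constants in $O(\delta)$ depend only on $\vartheta$. Other implied constants may depend on $\vartheta,\delta,\gamma$.

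Put $\kappa_k=(1-b^k)^{-2}-1$. Since $|b|=e^{-8r}$,
$$
\kappa_k=O\big(e^{-4kr}(k\varepsilon)^{-2}\big),\qquad\kappa_k=-\frac{e^{2\mathrm i\delta}}{(k\varepsilon)^2}+O\Big(\frac1{k\varepsilon}\Big)\quad\text{if }k\varepsilon\le1.
\tag{A.1}
$$
By dominated convergence, uniformly for $|\log|y||\le4r$,
$$
\log\frac{E(y)}{1-y}=-\sum_{k\ge1}\frac{\kappa_ky^k}k=\varepsilon^{-2}\Big(e^{2\mathrm i\delta}\,\mathrm{Li}_3(y/|y|)+o(1)\Big).
\tag{A.2}
$$
The even function $\mathsf C(u)=\sum_kk^{-3}\cos ku$ decreases on $[0,\pi]$. Its oscillation is therefore $\mathsf C(0)-\mathsf C(\pi)=A$.

**Proof of (i), and of the bound for $\Phi$.** Every argument of $E$ in $U$ and in $\Phi$ lies in the range of (A.2). Those occurring in a denominator have modulus at least $e^{\gamma r/4}$. So there are no poles, and the factors omitted from (A.2) add at most $O(\log(1/\varepsilon))$ each to the logarithm of the modulus.

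It follows that $U_0=e^{2\mathrm i\delta}(\zeta(3)-\mathrm{Li}_3(e^{-\mathrm i\vartheta}))$, whose real part is $\mathsf C(0)-\mathsf C(\vartheta)+O(\delta)$. It also follows that
$$
\mathrm{Re}\,U\le\varepsilon^{-2}(A+O(\delta)+o(1)),\qquad\log|\Phi|\le j\varepsilon^{-2}(2A+O(\delta)+o(1)).
$$

**The bound for $\Omega_j$.** The monomial prefactor in (3.1) has modulus $|a|^{3jN/2}$. The factors with $\mu\in\{1,a\}$ contribute at most $\varepsilon^{-O(j^2)}$. The product of the remaining factors is
$$
\exp\Big(-\sum_{k\ge1}\frac{\lambda_k}kP_kP_{-k}\Big),\qquad\lambda_k=\frac1{(1-a^k)(1-b^k)^2}-1-a^k,
$$
and $|P_kP_{-k}|\le4j^2|a|^{-3k/2}$.

On $\mathcal R'$ we have $|\mathrm{Im}\,\xi|=O(\mathrm{Re}\,\xi)$. So for $k\varepsilon\le1$,
$$
|1-a^k|\gg\mathrm{dist}(k\vartheta,2\pi\mathbb Z)\gg1/k.
$$
For $k\varepsilon>1$ we have $\lambda_k=O(|a|^{2k})$. In both cases the $k$-th term of the sum is $O(j^2\varepsilon^{-2}k^{-2})$.

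Let $\hat P_k$ be $P_k$ with each $w_l$ replaced by $\hat w_l=w_l/|w_l|$. By dominated convergence, the real part of the exponent is
$$
\varepsilon^{-2}\Big(\sum_k\mathrm{Re}\Big[\frac{e^{2\mathrm i\delta}}{1-e^{\mathrm ik\vartheta}}\Big]\frac{|\hat P_k|^2}{k^3}+o(1)\,j^2\Big).
$$
The real part of the square bracket is $\frac12+O(\delta)k$. By the Cauchy–Schwarz inequality,
$$
\sum_k\frac{|\hat P_k|^2}{2k^3}\le j\sum_{l\le j}\sum_k\frac{|z_l^k-\hat w_l^k|^2}{2k^3}=j\sum_{l\le j}\big(\mathsf C(0)-\mathsf C(\arg(z_l/w_l))\big)\le j^2A.
$$
This completes the proof of (ii).

**Proof of (iii).** We first show that, for some $u_0>0$ independent of $\varepsilon$,
$$
D(u)=-\frac{u^2}{\varepsilon^2}\Big(e^{2\mathrm i\delta}\log\frac1{|u|+\varepsilon}+O(1)\Big)\qquad\text{for }|u|\le u_0,\ |\mathrm{Im}\,u|\le r.
\tag{A.3}
$$

For $u_0$ small and $|u|\le2u_0$, the points $b^ke^{\mathrm iu}/a$ stay in a fixed compact subset of $\mathbb C\setminus[1,\infty)$. Indeed, their argument is bounded away from zero if $k\varepsilon\le1$, and their modulus is bounded away from $1$ from above otherwise. Hence $\log E(e^{\mathrm iu}/a)$ is holomorphic and $O(\varepsilon^{-2})$ on this disc. By Cauchy's estimate it contributes $O(|u|^2\varepsilon^{-2})$ to $D(u)$.

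The rest of $D(u)$ is $2\sum_k\kappa_k(1-\cos ku)/k$. For $k\le(|u|+\varepsilon)^{-1}$, the second formula in (A.1) and Taylor's expansion of the cosine give the right side of (A.3). For larger $k$, use the first formula in (A.1) and
$$
|1-\cos ku|=O\big(\min(1,k^2|u|^2)\,e^{kr}\big).
$$
These terms sum to $O(|u|^2\varepsilon^{-2})$, which proves (A.3).

For $|v|\le10R$, (A.3) gives $D(\ell v)=-e^{2\mathrm i\delta}v^2/2+o(1)$. So $|W|\le50R^2\delta+o(1)$, which is the **Gaussian core** condition.

For **Strong attraction**, let $u=\ell v$ with $|\mathrm{Im}\,v|\le1$ and $9R\le|\mathrm{Re}\,v|\le L/2$. After decreasing $u_0$, (A.3) gives
$$
\mathrm{Re}\,D(u)\le-\frac{|u|^2}{2\varepsilon^2}\log\frac1{|u|+\varepsilon}\qquad\text{for }|u|\le u_0.
$$
If $|u|\le\sqrt\varepsilon$, then $|p(v)|\le2|v|^2e^{-|v|^2/9}\le e^{-R^2}$. If $\sqrt\varepsilon\le|u|\le u_0$, then $|p(v)|\le5\ell^{-2}e^{-1/\varepsilon}$, which tends to zero.

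Finally, let $|u|\ge u_0$. By (A.2), $\mathrm{Re}\,D(u)\le\varepsilon^{-2}(\mathsf Y(\mathrm{Re}\,u)+o(1))$, where
$$
\mathsf Y(u)=-2\cos2\delta\sum_k\frac{(1-\cos k\vartheta)(1-\cos ku)}{k^3}+2\sin2\delta\sum_k\frac{\sin k\vartheta\,(1-\cos ku)}{k^3}.
$$
The first sum is at least its first term, which is at least $1-\cos u$. The second sum is, up to a constant factor, a second difference of the periodic Bernoulli function $\sum_kk^{-3}\sin k\theta$. That function has a Lipschitz derivative, so the second sum is at most an absolute constant times $u^2$.

For small $\delta$ we conclude that $\mathsf Y(u)\le-(1-\cos u)$ on $[-\pi,\pi]$. Hence $p(v)$ tends to zero uniformly in this range as well. ∎
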